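\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Factor types and ground states of quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two questions have followed the KMS condition since its early days in operator algebras. Which factors do the equilibrium states generate, and what becomes of these states when the temperature goes to zero? The first was taken up by Hugenholtz, \cite{Hu}, and by Araki and Woods, \cite{AW}. The second appears in the work of Powers and Sakai, \cite{PS}, who used the limit to produce ground states. Thomsen considered both for generalized gauge actions on graph $C^*$-algebras in \cite{Th1}, and returned to them in \cite{Th2} and \cite{Th3}. Those actions are diagonal in the paths of the graph, so in the language of statistical mechanics they are classical and one-dimensional. The factor of an exit in \cite{Th1}, for instance, is determined by a row of spins that do not interact. Here we take up the two questions for interacting quantum spin systems.

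For translation invariant states the factor type is known from a theorem of St{\o}rmer, \cite{St}, and Barreto and Fidaleo treated ergodic random interactions in \cite{BF}. These results rest on symmetry. Without symmetry there is the theory of product states in \cite{AW}, and there are closely related results on inhomogeneous Markov chains in \cite{DS}. In Section \ref{types} we consider every bounded interaction of finite range, on any graph of bounded degree, and every extremal KMS state at $\beta\neq0$. We prove that \emph{the factor is always of type $II_1$ or of type $III_\lambda$ with $0<\lambda\le1$}. The types $I$, $II_\infty$ and $III_0$ never occur. Type $II_1$ occurs precisely when the strength of the interaction is square summable over the sites. In all other cases the type is $III_1$, at all temperatures and in all phases, unless the dynamics has a least period at infinity, and then $\lambda$ is confined to an explicit sequence and $1$. An example shows that in this last case the type can really vary with the temperature, and in a nowhere continuous way.

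The remaining sections concern the $KMS_\infty$-states, which are the weak* limit points of the $\beta$-KMS states as $\beta\to\infty$. The problem of singling them out among the ground states was raised for graph algebras in the last section of \cite{Th1}. For a classical translation invariant chain with an interaction of finite range there is only one, by a theorem of Br\'emont, \cite{Br}. The known examples without a zero temperature limit use continuous spins, \cite{ER}, interactions of infinite range, \cite{CH}, or dimension at least two, \cite{CH}, \cite{CS}, \cite{BBDT}. In dimension at least two the possible limit sets have been studied by Gayral, Sablik and Taati, \cite{GST}. To our knowledge it has not been decided whether Br\'emont's theorem holds for quantum chains. We show that it fails badly. \emph{Every compact connected metric space of finite dimension is homeomorphic to the set of $KMS_\infty$-states of a translation invariant nearest neighbour quantum spin chain.} Connectedness is necessary. The chains belong to explicit families which depend analytically on finitely many angles, and within each family the zero temperature limit fails to exist for Lebesgue almost every choice of the angles. Nine states per site are enough for this.

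The two results are proved by different methods. In Section \ref{types} we use central sequences, in the manner of Araki and Connes. When the interaction dies out at infinity these must involve many sites at once, and we control them with an integration by parts of the kind used in Stein's method. The chains are introduced in Section \ref{chain}. They contain a particle that serves as a clock, an idea of Feynman and Kitaev, \cite{KSV}, which was adapted to translation invariant chains in \cite{GI}. Markers that cut a chain into independent segments were used in \cite{BCLP}. The KMS states are then given by a renewal equation, like the conservative KMS weights of \cite{Th1}, and their behaviour at low temperature becomes a problem of diophantine approximation. We solve it in Section \ref{ground} by a variant of Khintchine's construction of singular linear forms, \cite{Kh}.

\section{Preparations}\label{prep}

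Let $\Lambda$ be a countably infinite set of sites. To each $x\in\Lambda$ we attach $A_x=M_{d_x}(\mathbb C)$, where $2\le d_x\le d$. For a finite set $X\subseteq\Lambda$ put $A_X=\otimes_{x\in X}A_x$, and let $A$ be the UHF algebra generated by these algebras. Its trace state is denoted by $\tau$. An interaction assigns a self-adjoint element $\Phi(X)\in A_X$ to each finite set $X$. We say that $\Phi$ is \emph{bounded and of finite range} when there is a number $D$ such that $\|\Phi(X)\|\le D$ for all $X$, $\Phi(X)=0$ when $\#X>D$, and every site lies in at most $D$ sets with $\Phi(X)\ne0$. This is assumed throughout. Two sites are neighbours when they lie in a common set $X$ with $\Phi(X)\neq0$, and $B_i(x)$ is the ball of radius $i$ around $x$ in the resulting graph. The size of $B_i(x)$ is bounded independently of $x$.

The derivation $\delta(a)=i\sum_X[\Phi(X),a]$ generates a one-parameter group $\alpha$ on $A$, cf. Theorem 6.2.4 in \cite{BR}. For $a\in A_X$ the element $\delta^n(a)$ is supported within distance $n$ of $X$, and $\|\delta^n(a)\|\le e^{\#X}C^nn!\|a\|$, where $C$ depends only on $D$. By summing the exponential series for small $t$ and iterating, we find for each $t\in\mathbb R$ and $\epsilon>0$ a radius $i$ such that
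\begin{equation}\label{local}
\operatorname{dist}\left(\alpha_t(a),A_{B_i(x)}\right)\le\epsilon\|a\|\qquad(x\in\Lambda,\ a\in A_x).
\end{equation}
The \emph{strength} of the interaction at $x$ is $c_x=\|\delta|_{A_x}\|$. These numbers are bounded, and an expansion in matrix units shows that
\begin{equation}\label{strength}
\|\delta(a)\|\le C_N\|a\|\max_{x\in X}c_x\qquad(a\in A_X,\ \#X\le N).
\end{equation}
The \emph{periods at infinity} form the closed subgroup
$$
\Pi=\left\{t\in\mathbb R:\ \lim_{x\to\infty}\left\|(\alpha_t-\id)|_{A_x}\right\|=0\right\}
$$
of $\mathbb R$. Since $\|\delta^2|_{A_x}\|$ is bounded in $x$, Taylor's formula shows that $\Pi=\mathbb R$ if and only if $\lim_{x\to\infty}c_x=0$.

Let $\omega$ be an extremal $\beta$-KMS state for $\alpha$, with $\beta\ne0$. We regard $A$ as acting in the GNS representation, with cyclic vector $\Omega$. Then $M=A''$ is an injective factor for which $\Omega$ is separating. There is a self-adjoint operator $L$ such that $\alpha_t=\Ad e^{itL}$ and $L\Omega=0$, and the modular operator is $\Delta=e^{-\beta L}$. Let $J$ be the modular conjugation. For $f\in L^1(\mathbb R)$ set $\hat f(s)=\int f(t)e^{its}\,dt$ and $\alpha_f(a)=\int f(t)\alpha_t(a)\,dt$, so that $\alpha_f(a)\Omega=\hat f(L)a\Omega$. If $\hat f\in C_c^\infty(\mathbb R)$ then $\alpha_f(a)\Omega=J\alpha_{f_1}(a^*)J\Omega$, where $\hat f_1(s)=e^{-\beta s/2}\overline{\hat f(-s)}$. Hence there is a constant $C_f$ such that
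\begin{equation}\label{right}
\|b\,\alpha_f(a)\Omega\|\le C_f\|a\|\,\|b\Omega\|\qquad(a,b\in M).
\end{equation}

Let $\Gamma_\omega$ be the Connes spectrum of $\alpha$ on $M$. It is the intersection of the Arveson spectra of $\alpha$ on $eMe$, where $e$ runs through the non-zero $\alpha$-invariant projections in $M$, and it is a closed subgroup of $\mathbb R$. The factor $M$ is of type $III_1$ when $\Gamma_\omega=\mathbb R$, and of type $III_\lambda$ with $\lambda=e^{-|\beta|\gamma}$ when $\Gamma_\omega=\gamma\mathbb Z$ and $\gamma>0$. In these cases $\alpha_t$ is inner on $M$ exactly when $t$ lies in
$$
\Gamma_\omega^\perp=\left\{t\in\mathbb R:\ e^{its}=1\ \text{for all}\ s\in\Gamma_\omega\right\}.
$$
See \cite{C1}. By \cite{C2} and \cite{Ha} the type then determines $M$ up to isomorphism.

In Sections \ref{chain} and \ref{ground} we take $\Lambda=\mathbb Z$, and $\Phi$ consists of the translates $h_{x,x+1}$ of one self-adjoint operator $h$ on two adjacent sites. Such a chain has a unique $\beta$-KMS state $\omega_\beta$ for every $\beta$, \cite{Ar}, \cite{Ki}. By uniqueness, $\omega_\beta$ is translation invariant and depends continuously on $\beta$. The set of $KMS_\infty$-states is the intersection over $B>0$ of the closures of $\{\omega_\beta:\beta\ge B\}$. It is therefore non-empty, compact and connected. The pressure of $h$ is
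$$
P(h)=\lim_{N\to\infty}N^{-1}\log\Tr\exp\Big(-\sum_{x=1}^{N-1}h_{x,x+1}\Big).
$$
The pressure has a tangent functional at $\beta h$, and this is given by a $\beta$-KMS state, cf. Theorems 6.2.40 and 6.2.42 in \cite{BR}. So for a self-adjoint two-site operator $q$,
\begin{equation}\label{tangent}
\omega_\beta(q)=\frac{d}{d\mu}P(\beta h-\mu q)\Big|_{\mu=0}
\end{equation}
whenever the derivative exists.

\section{The factor types}\label{types}

In this section $\omega$ is an extremal $\beta$-KMS state with $\beta\neq0$. For finite sets $S_n\subseteq\Lambda$ we write $S_n\to\infty$ when each site lies in only finitely many of them.

\begin{lemma}\label{faithful}
Let $(b_n)$ be a bounded sequence in $A$. Assume that for every $\epsilon>0$ there is an $N$ such that each $b_n$ is within distance $\epsilon$ of some $A_X$ with $\#X\le N$. If $\|b_n\Omega\|\to0$, then $\|b_n\|\to0$.
\end{lemma}
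\begin{proof}
If not, we may assume that $\|b_n\|\ge\eta>0$ for all $n$. Choose $b_n'\in A_{X_n}$ with $\|b_n-b_n'\|\le\eta/4$ and $\#X_n\le N$. Let $q_n$ be a minimal projection in $A_{X_n}$ with $q_nb_n'^*b_n'q_n=\|b_n'\|^2q_n$. There are at most $d^N$ partial isometries $w_{n,i}\in A_{X_n}$ such that $w_{n,i}w_{n,i}^*=q_n$ and $\sum_iw_{n,i}^*w_{n,i}=1$. Since $\|b_n'\|\geq 3\eta/4$, we have $\|b_nw_{n,i}\Omega\|\ge\frac\eta2\|w_{n,i}\Omega\|$, and hence
$$
\sum_i\|b_nw_{n,i}\Omega\|^2\ge\eta^2/4 .
$$
By \eqref{strength} the norms $\|\delta(w_{n,i})\|$ are bounded. So for any $\epsilon>0$ there is an $f$ with $\hat f\in C_c^\infty(\mathbb R)$ and $\|w_{n,i}-\alpha_f(w_{n,i})\|\le\epsilon$ for all $n,i$. Then \eqref{right} gives $\|b_nw_{n,i}\Omega\|\le\epsilon\|b_n\|+C_f\|b_n\Omega\|$. For small $\epsilon$ and large $n$ this is a contradiction.
\end{proof}

In particular there is a $\kappa>0$ such that
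\begin{equation}\label{kappa}
\omega(b^*b)\ge\kappa\|b\|^2\qquad(x\in\Lambda,\ b\in A_{B_1(x)}).
\end{equation}

\begin{lemma}\label{central}
Let $v_n\in A_{S_n}$ be unitaries, where $S_n\to\infty$, and assume that $\sup_n\|\delta(v_n)\Omega\|<\infty$. Then $\|(\alpha_t(v_n)-v_n)\Omega\|\to0$ for all $t\in\Gamma_\omega^\perp$.
\end{lemma}
\begin{proof}
Let $\mu_n$ be the spectral measure of $L$ in the vector $v_n\Omega$. The second moments are bounded, so after passing to a subsequence we may assume that $\mu_n$ converges weakly to a probability measure $\mu$. Since $\|(\alpha_t(v_n)-v_n)\Omega\|^2=\int|e^{its}-1|^2d\mu_n(s)$, it suffices to show that $\supp\mu\subseteq\Gamma_\omega$.

Let $s\in\supp\mu$ and let $e\in M$ be a non-zero invariant projection. Choose $f$ such that $\hat f$ is smooth, $\hat f(s)\ne0$, and $\hat f$ is supported in a given small neighbourhood of $s$. Set $b_n=\alpha_f(v_n)$. By dominated convergence $\|[b_n,a]\|\to0$ for all $a\in A$. By \eqref{right},
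$$
\|[e,b_n]\Omega\|\le(C_f+\|f\|_1)\|(e-a)\Omega\|+\|[a,b_n]\|
$$
for all $a\in A$. Hence $\|[e,b_n]\Omega\|\to0$, and so $\|eb_ne\Omega-b_ne\Omega\|\to0$. The weak cluster points of $b_n^*b_n$ lie in the centre of $M$ and are therefore scalars. It follows that
$$
\lim_n\|eb_ne\Omega\|^2=\omega(e)\lim_n\omega(b_n^*b_n)=\omega(e)\int|\hat f|^2\,d\mu>0 .
$$
So $eb_ne\ne0$ for large $n$, and its spectrum lies in $\supp\hat f$. Thus $s$ belongs to the spectrum of $\alpha$ on $eMe$.
\end{proof}

The next lemma replaces independence in the arguments that follow. It requires no decay of correlations. A \emph{symmetry} is a self-adjoint unitary.

\begin{lemma}\label{parts}
Let $u$ be a symmetry in the domain of $\delta$. Then
$$
\|\omega\circ\Ad u-\omega\|\le2|\beta|\,\|\delta(u)\Omega\|.
$$
If $z\in M$ is self-adjoint and $uzu=-z$, then
$$
|\omega(z)|\le|\beta|\,\|\delta(u)\Omega\|\,\|z\Omega\| .
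$$
\end{lemma}
\begin{proof}
Set $\xi=u\Omega$ and $\xi'=JuJ\Omega=J\xi=\Delta^{1/2}\xi$. Let $\mu$ be the spectral measure of $\beta L$ in $\xi$. Since $JLJ=-L$, the measure $e^{-s}d\mu(s)$ is the reflection of $\mu$. Hence
$$
\|\xi-\xi'\|^2=2\int_0^\infty(1-e^{-s/2})^2\,d\mu(s)\le\beta^2\|\delta(u)\Omega\|^2 .
$$
The vectors $\xi$ and $\xi'$ induce the states $\omega\circ\Ad u$ and $\omega$ on $M$, which gives the first estimate. For the second, note that $\|z\xi\|=\|z\xi'\|=\|z\Omega\|$ and that
$$
-2\omega(z)=\langle z\xi,\xi\rangle-\langle z\xi',\xi'\rangle=\langle\xi-\xi',z\xi\rangle+\langle z\xi',\xi-\xi'\rangle . \qedhere
$$
\end{proof}

Call a set $S\subseteq\Lambda$ \emph{separated} when the balls $B_2(x)$, $x\in S$, are disjoint. Since the graph has bounded degree, $\Lambda$ is a disjoint union of finitely many separated sets $\Lambda_1,\dots,\Lambda_m$. Consider a finite separated set $S$ and symmetries $u_x\in A_x$, $x\in S$. The change of energy caused by $u_x$ is
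$$
g_x=-iu_x\delta(u_x)=\sum_{X\ni x}\left(u_x\Phi(X)u_x-\Phi(X)\right)\in A_{B_1(x)} .
$$
It is self-adjoint, $\|g_x\|=\|\delta(u_x)\|\le c_x$, and $u_xg_xu_x=-g_x$. Applying $\delta$ to the last equation gives $u_x\delta(g_x)u_x=-\delta(g_x)$, because the two terms involving $\delta(u_x)$ are $ig_x^2$ and $-ig_x^2$. Note that $\delta(g_x)\in A_{B_2(x)}$. Set
\begin{equation}\label{vG}
v=\prod_{x\in S}u_x,\qquad G=\sum_{x\in S}g_x,\qquad\eta=\Big(\sum_{x\in S}\|g_x\|^2\Big)^{1/2}.
\end{equation}
Then $v$ is a symmetry, $\delta(v)=ivG$ and $vLv=L+G$.

\begin{lemma}\label{variance}
Let $z_x\in A_{B_2(x)}$, $x\in S$, be self-adjoint with $u_xz_xu_x=-z_x$. Then
$$
\Big\|\sum_{x\in S}z_x\Omega\Big\|\le(1+|\beta|\eta)\Big(\sum_{x\in S}\|z_x\|^2\Big)^{1/2}.
$$
\end{lemma}
\begin{proof}
Set $Z=\sum_xz_x$ and $r^2=\sum_x\|z_x\|^2$. The element $z_x(Z-z_x)$ is self-adjoint and anticommutes with $u_x$. By Lemma \ref{parts} and the Cauchy--Schwarz inequality,
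$$
\|Z\Omega\|^2=\sum_x\omega(z_x^2)+\sum_x\omega(z_x(Z-z_x))\le r^2+|\beta|\eta r\left(\|Z\Omega\|+r\right).
$$
Subtract $r^2$ and divide by $\|Z\Omega\|+r$.
\end{proof}

The three cases in the following theorem are exhaustive, since $\Pi\neq\mathbb R$ implies that $\sum_xc_x^2=\infty$.

\begin{thm}\label{typethm}
Let $\Phi$ be a bounded interaction of finite range and let $\omega$ be an extremal $\beta$-KMS state for the corresponding one-parameter group, where $\beta\ne0$.
\begin{enumerate}
\item[1)] If $\sum_xc_x^2<\infty$, then $\omega$ is quasi-equivalent to $\tau$ and its factor type is $II_1$.
\item[2)] If $\sum_xc_x^2=\infty$ and $\Pi$ is $\{0\}$ or $\mathbb R$, then the factor type is $III_1$.
\item[3)] If $\Pi=t_0\mathbb Z$ with $t_0>0$, then the factor type is $III_1$, or it is $III_\lambda$ with $\lambda=e^{-2\pi|\beta|/(jt_0)}$ for some integer $j\ge1$.
\end{enumerate}
\end{thm}
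\begin{proof}
1) Let $0<\epsilon<1$ and choose a finite set $F$ with $\sum_{x\notin F}c_x^2\le\epsilon^2$. If $v$ is as in \eqref{vG} with $S\cap F=\emptyset$, then Lemmas \ref{parts} and \ref{variance} give
$$
\|\omega\circ\Ad v-\omega\|\le2|\beta|\,\|G\Omega\|\le2|\beta|(1+|\beta|)\epsilon .
$$
Let $X\subseteq\Lambda\setminus F$ be finite. A signed permutation matrix is a product of three symmetries. So a tensor product over $X$ of signed permutation matrices is a product of at most $3m$ unitaries $v$ of the above form. These tensor products form a finite group which generates $A_X$, and the average of $\omega$ over this group agrees with $\tau$ on $A_X$. Hence
$$
\left\|(\omega-\tau)|_{A_X}\right\|\le6m|\beta|(1+|\beta|)\epsilon
$$
for all such $X$. By Powers' criterion, Corollary 2.6.11 in \cite{BR}, the factor states $\omega$ and $\tau$ are quasi-equivalent.

Next we show that
\begin{equation}\label{incl}
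\Gamma_\omega^\perp\subseteq\Pi .
\end{equation}
Let $t\in\Gamma_\omega^\perp$, let $x_n\to\infty$, and let $v_n\in A_{x_n}$ be unitaries. Then $\|(\alpha_t(v_n)-v_n)\Omega\|\to0$ by Lemma \ref{central}. Thanks to \eqref{local} we can apply Lemma \ref{faithful}, and we get $\|\alpha_t(v_n)-v_n\|\to0$. The unit ball of $A_x$ is the convex hull of the unitaries, so $t\in\Pi$. This proves \eqref{incl}, and with it 3) and the case $\Pi=\{0\}$ of 2).

It remains to consider the case where $c_x\to0$ and $\sum_xc_x^2=\infty$. We assume that $0\ne t\in\Gamma_\omega^\perp$ and derive a contradiction. A self-adjoint contraction in $A_x$ is a convex combination of symmetries, so we can choose symmetries $u_x\in A_x$ with $\|g_x\|\ge c_x/2$. The sum of $\|g_x\|^2$ over one of the sets $\Lambda_i$ diverges. Hence there are finite separated sets $S_n\to\infty$ with
$$
1\le\sum_{x\in S_n}\|g_x\|^2\le2 .
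$$
Let $v_n$ and $G_n$ be given by \eqref{vG}. By \eqref{strength} there are numbers $\epsilon_n\to0$ such that $\|g_x\|\le\epsilon_n$ and $\|\delta(g_x)\|\le\epsilon_n\|g_x\|$ for $x\in S_n$. By Lemma \ref{variance}, $\|G_n\Omega\|$ is bounded and $\|\delta(G_n)\Omega\|\to0$. Lemma \ref{central} now shows that
\begin{equation}\label{step1}
\left\|e^{it(L+G_n)}\Omega-\Omega\right\|=\left\|(\alpha_t(v_n)-v_n)\Omega\right\|\to0 .
\end{equation}

We want to remove $L$ from \eqref{step1}. Since $S_n$ is separated,
$$
e^{-isG_n}\delta(e^{isG_n})=\sum_{x\in S_n}i\int_0^se^{-irg_x}\delta(g_x)e^{irg_x}\,dr,
$$
and this differs from $is\delta(G_n)$ by at most $s^2\sum_x\|g_x\|\|\delta(g_x)\|\le2s^2\epsilon_n$ in norm. So $\|Le^{isG_n}\Omega\|\to0$, uniformly for $|s|\le|t|$. Differentiating $e^{i(t-s)(L+G_n)}e^{isG_n}\Omega$ with respect to $s$, we see that $\|e^{it(L+G_n)}\Omega-e^{itG_n}\Omega\|\to0$. Thus
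\begin{equation}\label{step2}
\left\|(e^{itG_n}-1)\Omega\right\|\to0 .
\end{equation}
Since $\omega\circ\alpha_t=\omega$ and $G_n$ is self-adjoint, both $\|\sin(tG_n)\Omega\|$ and $\|(\cos(tG_n)-1)\Omega\|$ are dominated by the norm in \eqref{step2}.

The $g_x$, $x\in S_n$, commute. Taylor's formula gives
\begin{align*}
\omega(G_n\sin tG_n)={}&\sum_{x\in S_n}\omega\big(g_x\sin t(G_n-g_x)\big)\\
&+t\sum_{x\in S_n}\omega(g_x^2\cos tG_n)+O(t^2\epsilon_n).
\end{align*}
The left side tends to $0$ by \eqref{step2}, because $\|G_n\Omega\|$ is bounded. The operator $g_x\sin t(G_n-g_x)$ anticommutes with $u_x$. By Lemma \ref{parts} the first sum on the right is therefore at most $2|\beta|\left(\|\sin(tG_n)\Omega\|+|t|\epsilon_n\right)$ in absolute value, and it also tends to $0$. The second sum differs from $\sum_x\omega(g_x^2)$ by at most $2\|(\cos tG_n-1)\Omega\|$. It follows that $\sum_{x\in S_n}\omega(g_x^2)\to0$. But this sum is at least $\kappa$ by \eqref{kappa}. Hence $\Gamma_\omega^\perp=\{0\}$ and $\Gamma_\omega=\mathbb R$.
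\end{proof}

In case 3) we have $\Gamma_\omega=(2\pi/t_0)\mathbb Z$, that is $j=1$, when $\alpha_{t_0}=\id$. If $\Phi$ is invariant under a transitive group of permutations of $\Lambda$, then $\Pi=\{t:\alpha_t=\id\}$. The theorem then determines the type of every extremal KMS state, whether or not the state is invariant. The boundedness of $\Phi$ can not be dropped, since product states already give the types $I_\infty$, $II_\infty$ and $III_0$, \cite{AW}. The following example shows that all the alternatives in 3) occur, and for one and the same interaction.

\begin{example}\label{ising}
Let $Q_1,Q_2,\dots$ be disjoint squares in $\mathbb Z^2$ of increasing size, with one Ising spin $\sigma_x=\pm1$ at each site. Different squares do not interact, and the Hamiltonian of $Q_n$ is
$$
H_n=-\sum\sigma_x\sigma_y-m_n,\qquad m_n=\frac1{\#Q_n}\sum_{x\in Q_n}\sigma_x ,
$$
where the first sum is over the nearest neighbour pairs in $Q_n$. A spin flip changes this sum by an even integer, and the change $2$ occurs on the sides of the squares. Hence $\Pi=\pi\mathbb Z$. The unique $\beta$-KMS state is the product $\omega$ of the Gibbs states of the squares. By Th\'eor\`eme 1.3.7 in \cite{C1}, $\alpha_{j\pi}$ is inner on $M$ if and only if
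\begin{equation}\label{inner}
\sum_n\left(1-\left|\omega(e^{ij\pi m_n})\right|\right)<\infty .
\end{equation}

Let $\beta>0$ and let $m(\beta)$ be the spontaneous magnetization. It is $0$ up to the critical value $\beta_c$ and equals $(1-\sinh(2\beta)^{-4})^{1/8}$ above it, \cite{Y}. Without the term $m_n$ in $H_n$, the law of $m_n$ is symmetric and $|m_n|\to m(\beta)$ in probability. See \cite{CGMS} for the case $\beta>\beta_c$. The term $m_n$ changes the law by a density between $e^{-2\beta}$ and $e^{2\beta}$. So \eqref{inner} forces $jm(\beta)\in\mathbb Z$.

Let the squares grow so fast that $\sum_n\omega((|m_n|-m(\beta))^2)<\infty$ for $\beta=\beta_c$, and for the countably many $\beta>\beta_c$ where $m(\beta)$ is rational. By Griffiths' inequality the sum then converges for $\beta<\beta_c$ too. So \eqref{inner} holds whenever $jm(\beta)\in\mathbb Z$. We conclude from Theorem \ref{typethm} that the factor type is $III_1$ when $m(\beta)$ is irrational, and $III_\lambda$ with $\lambda=e^{-2\beta/j}$ when $m(\beta)$ is a reduced fraction with denominator $j$. In particular the type is not constant on any interval of temperatures below the critical one.
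\end{example}

\section{A spin chain and its KMS states}\label{chain}

Fix an integer $k\ge2$ and a vector $\theta\in\mathbb R^k$. The Hilbert space of a site has an orthonormal basis of $4k+1$ symbols. They are a marker $\#$ and the symbols $c\mathsf a,c\mathsf r,c\mathsf l,c\mathsf b$, where $c\in\{1,\dots,k\}$ is called the colour. The letters $\mathsf r$ and $\mathsf l$ represent a particle travelling to the right or to the left. The letters $\mathsf a$ and $\mathsf b$ mark the sites to its left and to its right. The following ordered pairs are \emph{allowed}, where $c\le c'$ and $\mathsf x\in\{\mathsf r,\mathsf l\}$:
\begin{gather*}
(\#,c\mathsf a),\quad(\#,c\mathsf x),\quad(c\mathsf x,\#),\quad(c\mathsf b,\#),\\
(c\mathsf a,c'\mathsf a),\quad(c\mathsf a,c'\mathsf x),\quad(c\mathsf x,c'\mathsf b),\quad(c\mathsf b,c'\mathsf b).
\end{gather*}
All other pairs are \emph{forbidden}, and $Q$ denotes the projection onto their span. We use the following \emph{moves} $\xi\to\xi'$, with $c\le c'$, each carrying a phase $\zeta$:
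$$
\begin{array}{ll}
(c\mathsf r,c'\mathsf b)\to(c\mathsf a,c'\mathsf r),\quad&\zeta=e^{2\pi i\theta_{c'}},\\
(c\mathsf r,\#)\to(c\mathsf l,\#),&\zeta=1,\\
(c\mathsf a,c'\mathsf l)\to(c\mathsf l,c'\mathsf b),&\zeta=1,\\
(\#,c\mathsf l)\to(\#,c\mathsf r),&\zeta=e^{2\pi i\theta_c}.
\end{array}
$$
The interaction is the positive two-site operator
\begin{equation}\label{ham}
h_\theta=Q+\sum_{\xi\to\xi'}|\xi-\zeta\xi'\rangle\langle\xi-\zeta\xi'| .
\end{equation}
A move changes neither markers nor colours. It also leaves each neighbouring pair allowed or forbidden as it was. This is because $c\mathsf a,c\mathsf r,c\mathsf l$ may be preceded by the same symbols, and $c\mathsf r,c\mathsf l,c\mathsf b$ may be followed by the same symbols.

A \emph{block} of length $\ell\geq0$ consists of $\ell$ sites without markers, lying between two markers. Let $H_\ell$ be the sum of $h_\theta$ over its $\ell+1$ bonds, acting on $(\mathbb C^{4k})^{\otimes\ell}$, and set $W_\ell=\Tr e^{-\beta H_\ell}$. Let $\mathcal N$ be the set of non-zero vectors in $\{0,1,2,\dots\}^k$. For real vectors, $|\cdot|$ denotes the $\ell^1$-norm.

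In a block without forbidden pairs the colours increase weakly from left to right, so they are determined by the vector $n\in\mathcal N$ which counts the sites of each colour. Such a block contains exactly one particle. So for a given $n$ there are $2|n|$ configurations, and the moves arrange them in a single cycle $\xi_1\to\xi_2\to\dots\to\xi_1$. On their span $H_{|n|}=2-U-U^*$, where $U$ maps each $\xi_i$ to the next one, multiplied by the phase of the move. The product of the phases is $e^{2\pi in\cdot\theta}$. Hence the trace of $e^{-\beta H_{|n|}}$ over this span is
$$
w(n)=\sum_{m\bmod 2|n|}\exp\left(-4\beta\sin^2\frac{\pi(n\cdot\theta+m)}{2|n|}\right).
$$
The diagonal entries of $e^{-\beta H_{|n|}}$ on the span are all equal, because it commutes with $U$. Set
$$
\phi(n)=\frac{\operatorname{dist}(n\cdot\theta,\mathbb Z)}{|n|}.
$$
From $2|s|/\pi\le|\sin s|\le|s|$ for $|s|\le\pi/2$ we get
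\begin{equation}\label{w1}
e^{-\pi^2\beta\phi(n)^2}\le w(n)\le2|n|e^{-4\beta\phi(n)^2}
\end{equation}
and
\begin{equation}\label{w2}
w(n)\le\sum_{m\in\mathbb Z}e^{-4\beta(n\cdot\theta+m)^2/|n|^2}.
\end{equation}
Write $W_\ell=\sum_{|n|=\ell}w(n)+W_\ell'$, where $W_\ell'$ is the trace over the configurations that contain a forbidden pair.

\begin{lemma}\label{root}
There is a $\beta_*$, depending only on $k$, such that the following holds for all $\theta$ and all $\beta\ge\beta_*$. We have
\begin{equation}\label{defect}
\sum_\ell(\ell+1)W_\ell'e^{-p\ell}\le e^{-\beta/2}\qquad\text{when}\ p\ge\tfrac12\beta^{-1/2},
\end{equation}
and there is a unique $p>\beta^{-1/2}$ with
\begin{equation}\label{renewal}
\sum_\ell W_\ell e^{-p(\ell+1)}=1 .
\end{equation}
\end{lemma}
\begin{proof}
There are at most $2(\ell+1)^k$ words of length $\ell$ without markers in which all adjacent pairs are allowed. Set $\Xi(p)=\sum_{\ell\geq0}2(\ell+1)^ke^{-p\ell}$. A block with $j$ forbidden pairs is a concatenation of $j+1$ such words, some of which may be empty. The span of the configurations with $j$ forbidden pairs is invariant under $H_\ell$, and $H_\ell\ge j$ there. Hence
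$$
\sum_\ell W_\ell'e^{-p\ell}\le\sum_{j\ge1}e^{-\beta j}\,\Xi(p)^{j+1}.
$$
For $p\ge\frac14\beta^{-1/2}$ the number $\Xi(p)$ is bounded by a polynomial in $\beta$. Since $(\ell+1)e^{-p\ell/2}\le1+2/p$, we get \eqref{defect} for large $\beta$.

By \eqref{defect} and \eqref{w1}, the left side of \eqref{renewal} is finite and continuous for $p\ge\frac12\beta^{-1/2}$, and it decreases strictly to $0$. Since $\phi(n)\le1/(2|n|)$, we have $W_\ell\ge e^{-\pi^2/4}$ for $\ell\ge\beta^{1/2}$. So at $p=\beta^{-1/2}$ the left side exceeds $1$ when $\beta$ is large.
\end{proof}

From now on $\beta\ge\beta_*$, and $p=p(\theta,\beta)$ is the solution of \eqref{renewal}. Set
$$
Z=\sum_\ell(\ell+1)W_\ell e^{-p(\ell+1)}\ \ge1,
$$
and define a measure $\nu=\nu_{\theta,\beta}$ on $\mathcal N$ by
$$
\nu(n)=Z^{-1}(|n|+1)w(n)e^{-p(|n|+1)}.
$$
It gives the probability that a given bond belongs to a block of type $n$. By \eqref{defect} its total mass lies between $1-e^{-\beta/2}$ and $1$. The series above converge locally uniformly, so each $\nu_{\theta,\beta}(n)$ is continuous in $(\theta,\beta)$. Thus, for any $C\subseteq\mathcal N$ and $r\in\mathbb R$,
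\begin{equation}\label{open}
\{(\theta,\beta):\ \nu_{\theta,\beta}(C)>r\}\ \text{is open in}\ \mathbb R^k\times[\beta_*,\infty).
\end{equation}
By \eqref{w1},
\begin{equation}\label{nubound}
\nu(n)\le4|n|^2e^{-4\beta\phi(n)^2-p|n|}.
\end{equation}

Let $\mathcal S_k$ be the simplex of probability vectors in $\mathbb R^k$. The \emph{direction} of $n\in\mathcal N$ is $y(n)=n/|n|\in\mathcal S_k$. For a symbol $s$, let $\delta_s$ be the pure product state with $s$ at every site. For $y\in\mathcal S_k$ set
$$
\psi_y=\sum_{c=1}^ky_c\big((1-t_c)\delta_{c\mathsf a}+t_c\delta_{c\mathsf b}\big),\qquad t_c=y_1+\dots+y_{c-1}+\tfrac12y_c .
$$
The density of the colour $c$ in $\psi_y$ is $y_c$, so $y\mapsto\psi_y$ is a homeomorphism onto its image. Let $\omega_\beta$ be the $\beta$-KMS state of the chain given by $h_\theta$.

\begin{lemma}\label{limit}
Let $\beta_i\to\infty$ and $y\in\mathcal S_k$. Assume that for every $\epsilon>0$,
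$$
\lim_{i\to\infty}\nu_{\theta,\beta_i}\left\{n:\ |n|>1/\epsilon,\ |y(n)-y|<\epsilon\right\}=1 .
$$
Then $\omega_{\beta_i}\to\psi_y$ in the weak* topology.
\end{lemma}
\begin{proof}
Let $q$ be a self-adjoint two-site operator which is diagonal in the basis of symbols. Let $q_\ell$ be its sum over the bonds of a block, and set $W_\ell(\mu)=\Tr e^{-\beta H_\ell+\mu q_\ell}$. Consider the partition function $Z_N(\mu)$ of $\beta h_\theta-\mu q$ on the sites $0,\dots,N$, with markers imposed at both ends. It differs from the unconstrained one by a bounded factor. The markers are conserved, and distinct blocks do not interact. Therefore
$$
\sum_{N\geq0}Z_N(\mu)z^N=\Big(1-\sum_\ell W_\ell(\mu)z^{\ell+1}\Big)^{-1}
$$
for small $z$. We have $W_\ell(\mu)\le e^{|\mu|\|q\|(\ell+1)}W_\ell$ and $|\frac{d}{d\mu}W_\ell(\mu)|\le(\ell+1)\|q\|W_\ell(\mu)$. By Lemma \ref{root} and the implicit function theorem, \eqref{renewal} with $W_\ell(\mu)$ in place of $W_\ell$ has a solution $p(\mu)$ which is differentiable near $\mu=0$. The series on the left above has radius of convergence $e^{-p(\mu)}$, so $p(\mu)=P(\beta h_\theta-\mu q)$. Now \eqref{tangent} gives
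$$
\omega_\beta(q)=Z^{-1}\sum_\ell e^{-p(\ell+1)}\Tr\left(q_\ell e^{-\beta H_\ell}\right).
$$
By \eqref{defect} this differs by at most $e^{-\beta/2}\|q\|$ from $\sum_n\nu(n)\bar q(n)$, where $\bar q(n)$ is the mean of $q$ over the $|n|+1$ bonds and the $2|n|$ configurations of a block of type $n$.

In each of these configurations, all but $k+3$ of the bonds carry a pair $(c\mathsf a,c\mathsf a)$ or $(c\mathsf b,c\mathsf b)$. The $j$'th site carries the letter $\mathsf b$ in the proportion $(j-1)/|n|$ of the configurations. Hence $\bar q(n)=\psi_{y(n)}(q)+O(\|q\|/|n|)$, and so $\omega_{\beta_i}(q)\to\psi_y(q)$.

Let $\omega$ be a cluster point of the $\omega_{\beta_i}$. It is translation invariant, and in the state $\omega$ adjacent sites carry the same symbol with probability one. Let $b$ be supported on the sites $1,\dots,r$, and let $P_s$ be the projection onto the event that the sites $0,\dots,r$ all carry $s$. Then $\sum_s\omega(P_s)=1$ and $\omega(P_s)=\psi_y(P_s)$. Moreover $P_sbP_s=\delta_s(b)P_s$, and $P_sbP_{s'}=0$ when $s\ne s'$. Thus $\omega(b)=\sum_s\omega(P_s)\delta_s(b)=\psi_y(b)$.
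\end{proof}

\section{Ground states}\label{ground}

Since $h_\theta\ge0$ and $\psi_y(h_\theta)=0$, every $\psi_y$ is a ground state for every $\theta$. Which of them are $KMS_\infty$-states depends on the arithmetic of $\theta$. Blocks for which $n\cdot\theta$ is very close to an integer have almost no energy, and the shortest of these dominate because they give the most entropy. The next two lemmas make this precise. Set
$$
R(\theta)=\{n\in\mathbb Z^k:\ n\cdot\theta\in\mathbb Z\},\qquad\rho=\tfrac\pi2\sqrt{k+3},
$$
and write $\mathbb Nv=\{v,2v,3v,\dots\}$.

\begin{lemma}\label{tail}
Let $v\in\mathcal N$. For all $\theta$ and all $\beta\ge\beta_*$,
\begin{equation}\label{plower}
p\ge\frac{e^{-\pi^2\beta\phi(v)^2}}{4|v|}.
\end{equation}
For each $\epsilon>0$ there is an $\ell_0$ such that, for all $\theta$ and all $\beta\geq\beta_*$,
$$
\nu\left\{n:\ |n|\ge\ell_0,\ \phi(n)\ge\rho\,\phi(v)\right\}<\epsilon .
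$$
\end{lemma}
\begin{proof}
Set $s=\beta\phi(v)^2$. Since $\phi(jv)\le\phi(v)$, it follows from \eqref{renewal} and \eqref{w1} that
$$
1\ge\sum_{j\ge1}e^{-\pi^2s}e^{-2pj|v|}=\frac{e^{-\pi^2s}}{e^{2p|v|}-1}.
$$
This gives \eqref{plower}, because $\log(1+x)\ge x/2$ for $0\le x\le1$.

There are at most $(2\ell)^{k-1}$ vectors in $\mathcal N$ of length $\ell$, and $e^{-p\ell}\le(k+3)!\,(p\ell)^{-(k+3)}$. By \eqref{nubound} and \eqref{plower} the mass in question is at most
$$
Ce^{-4\rho^2s}p^{-(k+3)}\sum_{\ell\ge\ell_0}\ell^{-2}\ \le\ C(4|v|)^{k+3}\sum_{\ell\ge\ell_0}\ell^{-2},
$$
where $C$ depends only on $k$. The dependence on $s$ cancels because $4\rho^2=\pi^2(k+3)$.
\end{proof}

\begin{lemma}\label{uniform}
Let $\theta^*\in\mathbb R^k$, $v\in\mathcal N\cap R(\theta^*)$ and $\epsilon>0$. There are a finite set $F\subseteq\mathcal N\cap R(\theta^*)$, a neighbourhood $U$ of $\theta^*$ and a number $\beta_0$ such that $\nu_{\theta,\beta}(F)>1-\epsilon$ whenever $\theta\in U$, $v\cdot\theta\in\mathbb Z$ and $\beta\ge\beta_0$.
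\end{lemma}
\begin{proof}
When $v\cdot\theta\in\mathbb Z$ we have $p\ge1/(4|v|)$ by \eqref{plower}. So by \eqref{nubound} there is an $N$ such that $\nu\{n:|n|>N\}<\epsilon/3$ for all such $\theta$ and all $\beta\geq\beta_*$. Let $F$ consist of the $n\in\mathcal N\cap R(\theta^*)$ with $|n|\le N$. For the finitely many other $n$ with $|n|\le N$, the numbers $\phi(n)$ are bounded away from $0$ on a neighbourhood $U$ of $\theta^*$. By \eqref{nubound} their mass tends to $0$ as $\beta\to\infty$, uniformly on $U$. Finally, $\nu(\mathcal N)\ge1-e^{-\beta/2}$.
\end{proof}

\begin{thm}\label{main}
Let $k\geq2$ and let $Y\subseteq\mathcal S_k$ be non-empty, compact and connected. There is a $\theta\in\mathbb R^k$ such that the $KMS_\infty$-states of the chain with interaction $h_\theta$ are exactly the states $\psi_y$, $y\in Y$.
\end{thm}
\begin{proof}
Any two points of $Y$ are joined in $Y$ by finite chains with arbitrarily small steps. So there is a sequence $(y^j)$ in $Y$ with $|y^{j+1}-y^j|\to0$ whose set of cluster points is $Y$.

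We shall use the following observation. Suppose that an affine subspace of $\mathbb R^k$ is defined by prescribing integer values of $v\cdot\theta$ for some linearly independent integer vectors $v$. Then $R(\theta)$ lies in the linear span of these vectors for almost every $\theta$ in the subspace. Indeed, if $n$ is not in the span then $n\cdot\theta$ is not constant on the subspace.

We construct primitive vectors $v_j\in\mathcal N$, points $\theta^j\in\mathbb R^k$, bounded open sets $U_j\ni\theta^j$ and numbers $\beta_j\ge\max(j,\beta_*)$, with $\overline{U_{j+1}}\subseteq U_j$ and $\beta_{j+1}>\beta_j$. With the notation
\begin{align*}
H_j&=\{\theta:\ v_j\cdot\theta=v_j\cdot\theta^j\},\\
C_j&=\left\{n\in\mathcal N:\ |n|\ge j,\ |y(n)-y(v_j)|\le(\rho+1)|y(v_{j+1})-y(v_j)|\right\},
\end{align*}
they will satisfy the following conditions.
\begin{enumerate}
\item[a)] $|v_j|\ge j$, $|y(v_j)-y^j|<1/j$ and $R(\theta^j)=\mathbb Zv_j$.
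\item[b)] $\nu_{\theta,\beta}(\mathbb Nv_j)>1-1/j$ when $\theta\in U_j\cap H_j$ and $\beta\ge\beta_j$.
\item[c)] $\nu_{\theta,\beta}(C_j)>1-2/j$ when $\theta\in U_{j+1}$ and $\beta_j\le\beta\le\beta_{j+1}$.
\end{enumerate}
For $j=1$ we get a) from the observation and b) from Lemma \ref{uniform}. Assume that $v_j,\theta^j,U_j,\beta_j$ have been chosen.

Let $\ell_0\ge j$ be given by Lemma \ref{tail} for $v_j$ and $\epsilon=1/j$. By a) there is an open ball $U\subseteq U_j$ around $\theta^j$ such that
\begin{equation}\label{short}
\theta\in U,\ n\in\mathcal N\cap R(\theta),\ |n|<\ell_0\ \Rightarrow\ n\in\mathbb Nv_j .
\end{equation}
Choose a non-empty open subset of $\mathcal S_k$ whose points are within $1/(j+1)$ of $y^{j+1}$ and whose closure does not contain $y(v_j)$. It contains the directions of primitive vectors $v\in\mathcal N$ of arbitrarily large length. The component of such a $v$ orthogonal to $v_j$ has length comparable to $|v|$. So when $v$ is long enough, $v\cdot\theta$ takes an integer value on $U\cap H_j$. Let $v_{j+1}$ be such a vector with $|v_{j+1}|\ge j+1$. By the observation there is a point $\theta'\in U\cap H_j$ with $v_{j+1}\in R(\theta')$ and with $R(\theta')$ contained in the span of $v_j$ and $v_{j+1}$. Set $H=\{\theta:v_{j+1}\cdot\theta=v_{j+1}\cdot\theta'\}$.

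We claim that there is a neighbourhood $U'\subseteq U$ of $\theta'$ such that
\begin{equation}\label{claim}
\nu_{\theta,\beta}(C_j)>1-2/j\qquad(\theta\in U'\cap H,\ \beta\ge\beta_j).
\end{equation}
Lemma \ref{uniform}, applied to $\theta'$ and $v_{j+1}$, gives a finite set $F\subseteq\mathcal N\cap R(\theta')$, a neighbourhood $U'\subseteq U$ and a number $\beta'\geq\beta_j$ such that $\nu_{\theta,\beta}(F)>1-1/j$ for $\theta\in U'\cap H$ and $\beta\ge\beta'$. Let $n\in F$ and write $n=av_j+bv_{j+1}$ with $a,b\in\mathbb R$. For $\theta\in H$ we have
$$
n\cdot\theta-n\cdot\theta'=a\,(v_j\cdot\theta-v_j\cdot\theta'),
$$
where $n\cdot\theta'$ and $v_j\cdot\theta'$ are integers. Shrink $U'$ so that both differences are at most $\frac12$ in absolute value, for all $n\in F$. With $t=a|v_j|/|n|$ we then have
$$
\phi(n)=|t|\,\phi(v_j),\qquad y(n)=t\,y(v_j)+(1-t)\,y(v_{j+1}).
$$
If $|n|<\ell_0$, then $n\in\mathbb Nv_j\subseteq C_j$ by \eqref{short} applied to $\theta'$. If $|n|\geq\ell_0$ and $\phi(n)<\rho\,\phi(v_j)$, then $|t|<\rho$, and again $n\in C_j$. The remaining elements of $F$ have mass less than $1/j$ by the choice of $\ell_0$. This proves \eqref{claim} for $\beta\ge\beta'$. For $\beta\in[\beta_j,\beta']$ the inequality holds at $\theta=\theta'$ by b). By \eqref{open} and compactness it then holds on $U'$, after shrinking $U'$ once more. The claim is proved.

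Since $k\geq2$, the observation gives a point $\theta^{j+1}$ in $H$ and in the interior of $U'$ with $R(\theta^{j+1})=\mathbb Zv_{j+1}$. Then $H_{j+1}=H$. Lemma \ref{uniform} gives $\beta_{j+1}$ and $U_{j+1}$ such that b) holds for $j+1$. By \eqref{claim} the inequality in c) holds at $\theta=\theta^{j+1}$. By \eqref{open} and compactness we can shrink $U_{j+1}$ so that c) holds and $\overline{U_{j+1}}\subseteq U_j$. This completes the construction.

Let $\theta\in\bigcap_jU_j$. Then c) holds for this $\theta$ and all $j$. Note that the diameter of $\{y^j\}\cup y(C_j)$ tends to $0$. Suppose that $\beta^{(i)}\in[\beta_{j_i},\beta_{j_i+1}]$, where $j_i\to\infty$ and $y^{j_i}\to y$. Then $\omega_{\beta^{(i)}}\to\psi_y$ by Lemma \ref{limit}. Every sequence tending to infinity has a subsequence of this kind with $y\in Y$, and every $y\in Y$ arises in this way.
\end{proof}

\begin{cor}\label{continua}
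A non-empty compact metric space of finite covering dimension is homeomorphic to the set of $KMS_\infty$-states of a translation invariant nearest neighbour quantum spin chain if and only if it is connected.
\end{cor}
\begin{proof}
The necessity was noted in Section \ref{prep}. By the Menger--N\"obeling theorem the space embeds in $\mathcal S_k$ for some $k$, and Theorem \ref{main} applies.
\end{proof}

The vectors $\theta$ in Theorem \ref{main} are very special, but the absence of a limit is not. To see this we use the lattices
$$
\mathcal L_T=\left\{\left(n/T,\ T^k(n\cdot\theta+m)\right):\ n\in\mathbb Z^k,\ m\in\mathbb Z\right\}\subseteq\mathbb R^k\times\mathbb R .
$$
For Lebesgue almost every $\theta$ the trajectory $t\mapsto\mathcal L_{e^t}$, $t\geq0$, is equidistributed in the space of unimodular lattices, cf. \cite{KSW}. We only need that it returns to every non-empty open set at arbitrarily large times.

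\begin{thm}\label{ae}
Let $k\ge2$. For Lebesgue almost every $\theta\in\mathbb R^k$, all the states $\psi_y$, $y\in\mathcal S_k$, are $KMS_\infty$-states of the chain with interaction $h_\theta$. In particular, $\omega_\beta$ does not converge as $\beta\to\infty$.
\end{thm}
\begin{proof}
Let $\theta$ have the recurrence property just stated. The set of $KMS_\infty$-states is closed, so it suffices to consider an interior point $y$ of $\mathcal S_k$. Let $\epsilon>0$. We use the norm $\max(|x|,|s|)$ on $\mathbb R^k\times\mathbb R$. For $0<\eta<1$, let $\mathcal O_\eta$ be the set of unimodular lattices containing a vector $(x_0,s_0)$ with the following properties. The coordinates of $x_0$ are positive,
$$
\eta<|x_0|<2\eta,\qquad|s_0|<|x_0|,\qquad\big|x_0/|x_0|-y\big|<\epsilon,
$$
and every lattice vector of norm at most $1$ is an integer multiple of $(x_0,s_0)$. This set is open. For small $\eta$ it is not empty: complete $(\frac32\eta y,0)$ to an orthogonal basis of determinant one whose other vectors have equal length.

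Let $T$ be large with $\mathcal L_T\in\mathcal O_\eta$. Set $\beta=T^{2k+2}$ and $v=Tx_0\in\mathcal N$. If $(x,s)\in\mathcal L_T$ corresponds to $(n,m)$ with $n\neq0$, then
$$
\beta(n\cdot\theta+m)^2/|n|^2=s^2/|x|^2 .
$$
Thus $\beta\phi(v)^2<1$, and \eqref{plower} gives $p\ge c/(\eta T)$ with $c=e^{-\pi^2}/8$. By \eqref{w2},
\begin{equation}\label{others}
\sum_{n\notin\mathbb Nv}\Big(1+\frac{|n|}T\Big)w(n)e^{-p|n|}\le\sum(1+|x|)\exp\left(-\frac{4s^2}{|x|^2}-\frac{c|x|}\eta\right),
\end{equation}
where the sum on the right is over the points of $\mathcal L_T$ with $x\ne0$ and norm $r>1$. For such a point,
$$
\frac{4s^2}{|x|^2}+\frac{c|x|}\eta\ge c\,(r/\eta)^{2/3}.
$$
This is clear when $|x|\ge r^{2/3}\eta^{1/3}$. Otherwise $|s|=r$, and the first term suffices. Distinct lattice points are more than $\eta$ apart, so at most $C(r/\eta)^{k+1}$ of them have norm at most $r$, for $r\geq1$. Hence \eqref{others} is bounded by a number $\Sigma_\eta$ which depends only on $k$ and $\eta$, and $\Sigma_\eta/\eta\to0$ as $\eta\to0$.

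Fix $\eta$ so small that $\Sigma_\eta<\min(\frac14,\frac14\epsilon\eta)$. By \eqref{defect} and \eqref{others}, the multiples of $v$ contribute at least $\frac12$ to the sum in \eqref{renewal} when $T$ is large. So $Z\ge|v|/2\ge\eta T/2$, and therefore
$$
\nu(\mathcal N\setminus\mathbb Nv)\le T\Sigma_\eta/Z\le2\Sigma_\eta/\eta<\epsilon/2 .
$$
We have found arbitrarily large $\beta$ and vectors $v$ with $|v|>1/\epsilon$, $|y(v)-y|<\epsilon$ and $\nu(\mathbb Nv)>1-\epsilon$. Let $\epsilon\to0$ and apply Lemma \ref{limit}.
\end{proof}

\begin{example}
Take $k=2$, so that there are nine states per site and two angles. For almost every pair of angles, the density of the first colour in $\omega_\beta$ has lower limit $0$ and upper limit $1$ as $\beta\to\infty$. By Theorem \ref{main}, every closed subinterval of $[0,1]$ is the set of limit points of this density for some pair of angles. All these chains have a unique KMS state at every positive temperature.
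\end{example}

\begin{remark}
Several points are left open. The number of states per site in Corollary \ref{continua} grows with the dimension of the space, and we do not know whether every infinite dimensional continuum occurs. In case 3) of Theorem \ref{typethm} we have no formula for the integer $j$, and Example \ref{ising} indicates that one would have to involve the phase diagram. Finally, the finite range is used in an essential way in Lemma \ref{variance}, and we have not proved Theorem \ref{typethm} for interactions that merely decay with the distance.
\end{remark}

\end{document}
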